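\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\aT}{\mathfrak{a}_T}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Baire}{\omega^\omega}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\concat}{{}^\frown}
\newcommand{\set}[2]{\{#1 \mid #2\}}
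\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cov}{cov}

\title[Destroying and completing compact partitions]{Destroying and completing partitions of the Baire space into compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a proper forcing which destroys all ground model partitions of the Baire space into compact sets, and which preserves every analytic covering property that is preserved by at least one forcing adding a real. Miller's partition forcing satisfies the same preservation theorem. Thus no analytic cardinal characteristic which can be smaller than $\cc$ protects a partition in the way in which a dominating family of size $\aleph_1$ protects a mad family. The main tool is an analogue for perfect sets of Mathias' theorem on happy families.

We also answer a question of Fischer and Schembecker. Their forcing for extending an almost disjoint family of finitely splitting trees adds no dominating real exactly when all finite powers of the set of uncovered reals are Menger. Moreover, $\aT$ is the least size of such a family whose set of uncovered reals is Menger.
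\end{abstract}

\maketitle

\section{Introduction}

Whether the reals can be partitioned into $\aleph_1$ sets from a given pointclass depends on the pointclass in an interesting way. For $G_\delta$-sets the answer is given by a covering number: Fremlin and Shelah \cite{FrSh} showed that such a partition exists if and only if $\cov(\mathcal M)=\aleph_1$. For compact sets the natural candidate is $\dd$, the least size of a cover of $\Baire$ by compact sets. However, the least size $\aT$ of a partition of $\Baire$ into compact sets may be larger. Miller \cite{Mi} found a proper forcing which destroys a given partition, and Spinas \cite{Sp} proved that it is $\Baire$-bounding. It was later shown to preserve tight mad families \cite{GHT}, as well as P-points and selective independent families \cite{CFGS}. In the other direction, Fischer and Schembecker \cite{FS} constructed from CH a partition which survives all countable support iterations and products of Sacks forcing.

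A partition of $\Baire$ into compact sets is the same thing as a maximal almost disjoint family of finitely splitting trees (a.d.f.s.\ family), so it is natural to compare partitions with mad families. Pelayo-G\'omez \cite{PG} recently solved Roitman's problem in the following strong form. For every dominating family $D$ of size $\aleph_1$ there is a mad family of size $\aleph_1$ which stays maximal in each outer model in which $D$ stays dominating. By Spinas' theorem this fails for a.d.f.s.\ families, but one might hope to recover it by replacing domination with a stronger covering property. Our main result shows that no nontrivial analytic covering property can serve this purpose.

To state it, say that a forcing \emph{preserves} a relation $R\subseteq\Baire\times\Baire$ if for every real $x$ of the extension there is a ground model real $y$ with $x\mathrel{R}y$. Being $\Baire$-bounding, the Sacks property and adding no splitting reals are all of this form for Borel relations $R$.

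\begin{theorem*}
There is a proper forcing $\DD$ with the following properties.
\begin{enumerate}
\item No a.d.f.s.\ family of the ground model is maximal after forcing with $\DD$.
\item $\DD$ preserves every analytic relation which is preserved by some forcing that adds a real.
\end{enumerate}
Property $(2)$ also holds for Miller's partition forcing, for every partition.
\end{theorem*}

So, as far as analytic covering properties are concerned, destroying all partitions costs no more than adding one Sacks real. In $L$ the theorem fails for coanalytic relations (Remark~\ref{sharp}). We stress that it concerns a single step of forcing. We have not proved the corresponding statement for countable support iterations, and so we do not obtain a model in which $\aT$ exceeds all nontrivial Borel characteristics (see Question~\ref{iteration}).

The paper is organized as follows. Section 2 fixes notation. In Section 3 we prove the combinatorial result behind the preservation theorem, of which the following is a special case (see Theorem~\ref{happy}).

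\begin{theorem*}
Let $\cC$ be a partition of $2^\omega$ into closed nowhere dense sets. Every analytic dense subset of Sacks forcing has a member which meets uncountably many elements of $\cC$.
\end{theorem*}

This is modelled on Mathias' theorem \cite{Ma} that a happy family meets every analytic dense open subset of $[\omega]^\omega$. The rank argument in our proof is in the spirit of the unfolded games in Rosendal's treatment \cite{Ro} of Gowers' Ramsey theorem. We combine it with the idea, which goes back to Miller \cite{Mi}, of keeping chosen branches alive during a fusion. In Section 4 we define $\DD$ and prove the main theorem (Lemmas~\ref{destroy} and~\ref{fusion} and Theorem~\ref{main}).

In the last section we turn from destroying partitions to completing them. For an a.d.f.s.\ family $\T$ let $\W(\T)$ be the set of reals which $\T$ does not cover. Fischer and Schembecker \cite[Section 3]{FS} defined a c.c.c.\ forcing $\TT(\T)$ which extends $\T$ by countably many trees covering $\W(\T)$. They asked for a combinatorial characterization of those $\T$ for which it adds a dominating real. Our answer parallels the results of Chodounsk\'y, Repov\v s and Zdomskyy \cite{CRZ} on Mathias forcing (see Theorem~\ref{menger}).

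\begin{theorem*}
$\TT(\T)$ adds no dominating real if and only if all finite powers of $\W(\T)$ are Menger. It preserves all unbounded families if and only if all finite powers of $\W(\T)$ are Hurewicz.
\end{theorem*}

For small families the dominating real cannot be avoided by choosing a different forcing. This gives a new description of $\aT$ (see Theorem~\ref{small} and Corollary~\ref{char}).

\begin{theorem*}
$\aT$ is the least size of an a.d.f.s.\ family $\T$ such that $\W(\T)$ is Menger. It is also the least size of an a.d.f.s.\ family which can be diagonalized by countably many trees without adding a dominating real.
\end{theorem*}

\section{Preliminaries}

A \emph{finitely splitting tree} is a non-empty pruned tree $T\subseteq\omega^{<\omega}$ in which every node has finitely many immediate successors. The sets of branches $[T]$ of such trees are exactly the non-empty compact subsets of $\Baire$. For a finite sequence $s$ we write $[s]$ for the basic open set determined by $s$.

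\begin{definition}
An \emph{a.d.f.s.\ family} is a set $\T$ of finitely splitting trees such that the sets $[T]$, $T\in\T$, are pairwise disjoint. We put
\[
\W(\T)=\Baire\setminus\bigcup_{T\in\T}[T].
\]
$\T$ is \emph{maximal} if $\W(\T)=\emptyset$, and $\aT$ is the least size of a maximal a.d.f.s.\ family. A set $\mathcal S$ of further trees in an outer model \emph{diagonalizes} $\T$ if $\T\cup\mathcal S$ is an a.d.f.s.\ family and $\W(\T)^V\subseteq\bigcup_{S\in\mathcal S}[S]$.
\end{definition}

By \cite[Section 2]{Br}, $\aT$ is also the least uncountable size of a partition of $2^\omega$ into closed sets.

Perfect sets are always non-empty, and we regard Sacks forcing as the set of perfect subsets of $2^\omega$. For a Polish space $X$, $K(X)$ denotes the Polish space of compact subsets of $X$. The space $K(2^\omega)$ is compact, and the perfect sets form a $G_\delta$-subset of it. Closed sets, analytic sets and continuous functions are reinterpreted in forcing extensions by means of their codes. For the descriptive set theory we use, see \cite{Ke}.

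For $R\subseteq\Baire\times\Baire$ let $R^y=\set{x}{x\mathrel{R}y}$. A \emph{witness} for $R$ is a set $D$ with $\Baire=\bigcup_{y\in D}R^y$, and $\|R\|$ is the least size of a witness, if there is one. Thus a forcing preserves $R$ if it forces that $\Baire\cap V$ is a witness for $R$.

A separable metrizable space $X$ is \emph{Menger} if for all increasing open covers $\langle U_{n,m}\mid m<\omega\rangle$, $n<\omega$, of $X$ there is $h\in\Baire$ such that each $x\in X$ lies in $U_{n,h(n)}$ for infinitely many $n$. It is \emph{Hurewicz} if the same holds with ``all but finitely many'' in place of ``infinitely many''. Both properties pass to closed subspaces. By a theorem of Hurewicz (see \cite{Hu,JMSS}), a subspace of $\Baire$ is Menger if and only if none of its continuous images in $\Baire$ is dominating. It is Hurewicz if and only if all these images are bounded with respect to $\leq^*$.

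\section{Analytic dense sets of perfect sets}

A family of sets is \emph{point-countable} if each point belongs to at most countably many of its members.

\begin{definition}
Let $\F$ be a family of closed subsets of $2^\omega$. A perfect set $P\subseteq 2^\omega$ is \emph{$\F$-perfect} if $C\cap P$ is nowhere dense in $P$ for every $C\in\F$.
\end{definition}

By the Baire category theorem an $\F$-perfect set is not covered by countably many members of $\F$. This section is devoted to the following theorem. Note that no definability is required of $\F$.

\begin{theorem}\label{happy}
Let $\F$ be a point-countable family of closed subsets of $2^\omega$ and let $P$ be $\F$-perfect. Let $\J\subseteq K(2^\omega)$ be an analytic family of perfect sets such that every perfect subset of $P$ contains a member of $\J$. Then some member of $\J$ contains an $\F$-perfect subset of $P$.
\end{theorem}

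After restricting $\F$ and $\J$ to $P$ and applying a homeomorphism, we may assume that $P=2^\omega$. So all members of $\F$ are nowhere dense. Fix a closed set $Z\subseteq K(2^\omega)\times\Baire$ whose projection is $\J$.

\begin{definition}
Let $A$ and $A'$ be non-empty finite antichains in $2^{<\omega}$ such that each element of $A'$ extends an element of $A$.
\begin{enumerate}
\item $A'$ \emph{refines} $A$ if each element of $A$ has exactly one extension in $A'$. It \emph{splits} $A$ if each element of $A$ has exactly two.
\item A \emph{position} is a pair $(A,u)$ with $u\in\omega^{<\omega}$. Its \emph{refinements} are the positions $(A',u)$ such that $A'$ refines $A$. Its \emph{successors} are the positions $(A',u\concat k)$ such that $A'$ splits $A$ and $k<\omega$.
\item Let $H$ be a set of positions. A position is \emph{$H$-stable} if each of its refinements has a successor in $H$. We write $H'$ for the set of positions which have an $H$-stable refinement.
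\end{enumerate}
\end{definition}

Every position refines itself. Also, successors of refinements of a position $a$, and refinements of successors of $a$, are again successors of $a$.

Let $H_0$ be the set of positions $(A,u)$ for which there is $(F,y)\in Z$ with $u\subseteq y$ and $F\cap[s]\neq\emptyset$ for all $s\in A$. Put $H_{\alpha+1}=H_\alpha'$ and take intersections at limits. We have $H_0'\subseteq H_0$, and the operation $H\mapsto H'$ is monotone. Hence the sequence decreases and reaches a set $H_\infty$ with $H_\infty'=H_\infty$. For every $\alpha$, a position which has a refinement in $H_\alpha$ is itself in $H_\alpha$.

\begin{lemma}\label{kernel}
$H_\infty\neq\emptyset$.
\end{lemma}

\begin{proof}
Assume otherwise. For a position $a$ let its rank $\rho(a)$ be the least $\alpha$ with $a\notin H_\alpha$. The rank is $0$ or a successor ordinal, and it does not increase under refinement. Call $a$ \emph{settled} if for every refinement $b$ of $a$, either $\rho(b)=0$ or all successors of $b$ have rank less than $\rho(b)$. Refinements of settled positions are settled.

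We first show that every position $a$ has a settled refinement. Choose a refinement $a_1$ of $a$ of least rank, so that all refinements of $a_1$ have the same rank. If this rank is $0$, then $a_1$ is settled. If it is $\alpha+1$, then $a_1$ is not $H_\alpha$-stable, so it has a refinement $a_2$ with no successor in $H_\alpha$. Every successor of a refinement of $a_2$ then has rank at most $\alpha$, so $a_2$ is settled.

Using this finitely many times at each step, choose antichains $B_n$ such that $B_{n+1}$ splits $B_n$, and $(A,u)$ is settled whenever $\emptyset\neq A\subseteq B_n$ and $u\in n^{\leq n}$. The set
\[
\bigcap_{n<\omega}\bigcup_{s\in B_n}[s]
\]
is perfect, so it contains some $F\in\J$. Fix $y$ with $(F,y)\in Z$, and let $B_n^F$ be the set of $s\in B_n$ with $[s]\cap F\neq\emptyset$. Since $F$ is perfect, each element of $B_n^F$ has at least two extensions in $B_m^F$ for all sufficiently large $m$. Hence there are $n_0<n_1<\cdots$ and non-empty sets $A_k\subseteq B_{n_k}^F$ such that $y\restr k\in n_k^{\leq n_k}$ and $A_{k+1}$ splits $A_k$.

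Each position $(A_k,y\restr k)$ is settled and lies in $H_0$, and the next one is a successor of it. Thus their ranks form an infinite decreasing sequence of ordinals, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{happy}]
Let $G$ be the set of $H_\infty$-stable positions. By Lemma~\ref{kernel} and $H_\infty'=H_\infty$ we have $\emptyset\neq G\subseteq H_\infty\subseteq H_0$, and every position in $H_\infty$ has a refinement in $G$. Therefore
\begin{equation}\label{stable}
\text{every refinement of a position in $G$ has a successor in $G$.}
\end{equation}

Fix a countable transitive model $M$ of a sufficiently large fragment of ZFC with $G\in M$. A \emph{generic selector} for an antichain $A$ is a set consisting of one point from each $[s]$, $s\in A$, such that these points are mutually Cohen generic over $M$. We construct positions $(A_n,u_n)\in G$ and generic selectors $X_n$ for $A_n$ such that
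\begin{enumerate}
\item[(a)] $(A_{n+1},u_{n+1})$ is a successor of $(A_n,u_n)$ and $X_n\subseteq X_{n+1}$;
\item[(b)] no member of $\F$ meets both $X_n$ and $X_{n+1}\setminus X_n$.
\end{enumerate}
Start with any position in $G$ and any generic selector. At step $n$, consider the set of tuples in $\prod_{s\in A_n}[s]$ for which there is a successor $(A,u)\in G$ of $(A_n,u_n)$ such that every entry of the tuple extends an element of $A$. This set is open and coded in $M$, and it is dense by \eqref{stable}. So it contains the tuple given by $X_n$. Let $(A_{n+1},u_{n+1})$ be a successor witnessing this.

The points of $X_n$ occupy half of the sets $[s]$, $s\in A_{n+1}$. We choose points in the remaining ones in turn. Each is taken Cohen generic over the extension of $M$ by the points already chosen, and outside all members of $\F$ which meet $X_n$. As $\F$ is point-countable, these requirements exclude only a meager set. This completes the construction.

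Let $Q$ be the closure of $\bigcup_n X_n$, and let $U$ be an open set meeting $Q$. For all large $n$ there is $s\in A_n$ with $[s]\subseteq U$. By (a) and (b), $[s]$ contains two distinct points of $Q$ which lie in no common member of $\F$. Hence $Q$ is $\F$-perfect.

Finally, choose $(F_n,y_n)\in Z$ witnessing that $(A_n,u_n)\in H_0$. Then $y_n$ converges to $y=\bigcup_n u_n$, and a subsequence of the sets $F_n$ converges to some $F\in K(2^\omega)$. As $Z$ is closed, $F\in\J$. If $x\in X_m$, then $F_n$ meets $[x\restr n]$ for all $n\geq m$, so $x\in F$. Thus $Q\subseteq F$.
\end{proof}

\section{Destroying all maximal a.d.f.s.\ families}

We add point-countable side conditions to Sacks forcing. For a family $\F$ and a set $Q$ write $\F\restr Q=\set{C\cap Q}{C\in\F}\setminus\{\emptyset\}$.

\begin{definition}
$\DD$ consists of all pairs $(P,\F)$ such that $P\subseteq 2^\omega$ is perfect and $\F$ is a point-countable family of non-empty closed subsets of $P$, each nowhere dense in $P$. We put
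\[
(Q,\cG)\leq(P,\F)\quad\text{iff}\quad Q\subseteq P\text{ and }\F\restr Q\subseteq\cG .
\]
If $p=(P,\F)$ and $U\subseteq 2^\omega$ is a clopen set meeting $P$, then $p\restr U$ denotes the extension $(P\cap U,\F\restr(P\cap U))$ of $p$.
\end{definition}

Let $\cC$ be a partition of $2^\omega$ into uncountably many closed sets. Miller's partition forcing $\QQ(\cC)$ consists of the $\cC$-perfect sets, ordered by inclusion. We identify it with the set of conditions of the form $(P,\cC\restr P)$.

For either forcing, let $\dot z$ name the unique point which lies in the first coordinates of all conditions in the generic filter. Suppose that $(Q,\cG)\leq(P,\F)$ and that $C$ is a singleton or a member of $\F$. Then some clopen set meets $Q$ and misses $C$. Hence $(P,\F)$ forces that $\dot z$ is a new element of $P$ which lies in no member of $\F$.

\begin{lemma}\label{destroy}
Let $\T$ be an a.d.f.s.\ family. Then $\DD$ forces that $\T$ is not maximal.
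\end{lemma}

\begin{proof}
Let $(P,\F)\in\DD$. Choose a countable dense set $E\subseteq P$ and a homeomorphism $h:\Baire\to P\setminus E$. The images under $h$ of the sets $[T]$, $T\in\T$, are compact and pairwise disjoint. They are nowhere dense in $P$ because they miss $E$. Adding them to $\F$ gives a stronger condition. By absoluteness it forces that $h^{-1}(\dot z)$ is defined and is a branch of no $T\in\T$.
\end{proof}

For $\QQ(\cC)$ the next lemma is essentially due to Miller \cite{Mi} and Spinas \cite{Sp}.

\begin{lemma}\label{fusion}
Let $\PP$ be $\DD$ or $\QQ(\cC)$. Then $\PP$ is proper. Moreover, if $p\Vdash\dot x\in\Baire$, then there are $q=(Q,\cG)\leq p$ and a continuous function $f:Q\to\Baire$ such that $q\Vdash\dot x=f(\dot z)$.
\end{lemma}

\begin{proof}
Let $M$ be a countable elementary submodel of a large $H_\theta$ with $\PP,p,\dot x\in M$. Enumerate the dense open subsets of $\PP$ in $M$ as $\langle D_n\mid n<\omega\rangle$. Every $M$-generic filter on $\PP\cap M$ determines a point of $2^\omega$. For $\sigma\in 2^{<\omega}$ we construct a condition $p_\sigma=(P_\sigma,\F_\sigma)\in D_{|\sigma|}\cap M$ below $p$, and an $M$-generic filter $g_\sigma\ni p_\sigma$ with point $x_\sigma$, such that
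\begin{enumerate}
\item[(a)] $p_{\sigma0},p_{\sigma1}\leq p_\sigma$ and $P_{\sigma0}\cap P_{\sigma1}=\emptyset$, and $P_\sigma$ has diameter at most $2^{-|\sigma|}$;
\item[(b)] $g_{\sigma0}=g_\sigma$;
\item[(c)] no member of $\F_\sigma$ contains both $x_\sigma$ and $x_{\sigma1}$.
\end{enumerate}
Suppose that $p_\sigma$ and $g_\sigma$ are given. Let $C$ be either $\{x_\sigma\}$ or one of the countably many members of $\F_\sigma$ containing $x_\sigma$. Every $r\leq p_\sigma$ in $M$ has an extension $r\restr U$ whose first coordinate misses $C$. This extension belongs to $M$, whether or not $C$ does. So there is an $M$-generic filter $g_{\sigma1}\ni p_\sigma$ whose point avoids all these sets $C$. Put $g_{\sigma0}=g_\sigma$. As the two points are distinct, we can pick conditions $p_{\sigma i}\in g_{\sigma i}\cap D_{|\sigma|+1}$ satisfying (a).

Let $Q=\bigcap_n\bigcup_{\sigma\in2^n}P_\sigma$. This is a perfect set, the sets $Q\cap P_\sigma$ form a clopen base for it, and by (b) it contains every $x_\sigma$. Suppose that some $C\in\F_\sigma$ had interior in $Q$. Since $C\subseteq P_\sigma$, it would contain $Q\cap P_\tau$ for some $\tau\supseteq\sigma$. Then $C\cap P_\tau\in\F_\tau$ would contain both $x_\tau$ and $x_{\tau1}$, contradicting (c).

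Put $\cG=\bigcup_\sigma\F_\sigma\restr Q$ if $\PP=\DD$, and $\cG=\cC\restr Q$ if $\PP=\QQ(\cC)$. A countable union of point-countable families is point-countable, so $q=(Q,\cG)$ is a condition below $p$. Choose clopen sets $U_\sigma$ with $Q\cap U_\sigma=Q\cap P_\sigma$. Then $q\restr U_\sigma\leq p_\sigma$, and for each $n$ the conditions $q\restr U_\sigma$, $\sigma\in2^n$, are predense below $q$. Hence $q$ is $M$-generic.

Finally, for every $k$ there is $n$ such that all $p_\sigma$ with $\sigma\in2^n$ decide $\dot x(k)$. For $z\in Q\cap P_\sigma$ let $f(z)(k)$ be the value decided by $p_\sigma$. Then $f$ is as required.
\end{proof}

We can now prove the preservation theorem. The special role of Sacks forcing in it is to be expected from the work of Zapletal \cite{Za}. What is new is that conditions (4) and (5) can be added to the list.

\begin{theorem}\label{main}
Let $R\subseteq\Baire\times\Baire$ be analytic, and let $\cC$ be a partition of $2^\omega$ into uncountably many closed sets. The following are equivalent.
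\begin{enumerate}
\item For every continuous $f:2^\omega\to\Baire$ there is $y$ such that $f^{-1}[R^y]$ is uncountable.
\item Some forcing which adds a real preserves $R$.
\item Sacks forcing preserves $R$.
\item $\DD$ preserves $R$.
\item $\QQ(\cC)$ preserves $R$.
\end{enumerate}
These conditions hold whenever $\|R\|<\cc$ is true in some forcing extension.
\end{theorem}

\begin{proof}
Fix a closed set $R_0\subseteq(\Baire)^3$ such that $x\mathrel{R}y$ iff $(x,y,v)\in R_0$ for some $v$. Let $Q\subseteq2^\omega$ be perfect and $f:Q\to\Baire$ continuous. Define $\J_f$ to be the family of perfect sets $F\subseteq Q$ for which there are $y\in\Baire$ and a compact set $L\subseteq Q\times\Baire$ such that
\begin{equation}\label{lift}
F\text{ is the projection of }L,\quad\text{and}\quad (f(z),y,v)\in R_0\text{ for all }(z,v)\in L.
\end{equation}
Condition \eqref{lift} is closed in $(F,y,L)$, so $\J_f$ is analytic. It is also absolute, so it implies that $f[F]\subseteq R^y$ in every forcing extension.

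Conversely, suppose that $Q'\subseteq Q$ is perfect and $Q'\cap f^{-1}[R^y]$ is uncountable. Then the closed set $\set{(z,v)\in Q'\times\Baire}{(f(z),y,v)\in R_0}$ has uncountable projection. By the usual proof of the perfect set theorem for analytic sets, it contains a Cantor set on which the projection is injective. So $Q'$ contains a member of $\J_f$.

In particular, (1) says that $\J_f\neq\emptyset$ for all continuous $f:2^\omega\to\Baire$. As perfect subsets of $2^\omega$ are homeomorphic to $2^\omega$, it follows from (1) that
\begin{equation}\label{dense}
\text{every perfect subset of $Q$ contains a member of $\J_f$}
\end{equation}
for all $Q$ and $f$ as above.

Each of (3), (4) and (5) implies (2). Assume (2), let $f\in V$ be continuous, and let $z\in2^\omega$ be a new real. There is $y\in V$ with $f(z)\in R^y$. An analytic set which is countable in $V$ gains no new elements. So $f^{-1}[R^y]$ is uncountable in $V$, and (1) holds.

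Now assume (1). Then (3) follows from \eqref{dense} and the continuous reading of names for Sacks forcing. For (4) and (5), let $p\Vdash\dot x\in\Baire$, and take $q=(Q,\cG)$ and $f$ from Lemma~\ref{fusion}. By \eqref{dense} and Theorem~\ref{happy} there is a $\cG$-perfect set $Q'\subseteq Q$ contained in some $F\in\J_f$. Choose $y$ as in \eqref{lift}. Then $(Q',\cG\restr Q')$ is a condition below $q$. It forces $\dot z\in F$, and hence $\dot x=f(\dot z)\in R^y$.

For the last assertion let $f:2^\omega\to\Baire$ be continuous. In an extension with $\|R\|<\cc$, fewer than $\cc$ sets of the form $f^{-1}[R^y]$ cover $2^\omega$, so one of them is uncountable. Thus $\J_f\neq\emptyset$ holds there. This is a $\Sigma^1_1$-statement with parameters in $V$, so it holds in $V$.
\end{proof}

For example, $\DD$ and $\QQ(\cC)$ have the Sacks property and the $2$-localization property, and they add no splitting reals. We also obtain the announced contrast with mad families.

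\begin{corollary}[CH]
Let $R$ be analytic, and suppose that $\|R\|<\cc$ holds in some forcing extension. Then there are a witness $D$ for $R$ of size $\aleph_1$ and a proper forcing extension in which $D$ is still a witness, but no a.d.f.s.\ family of the ground model is maximal.
\end{corollary}

\begin{proof}
Take $D=\Baire\cap V$ and force with $\DD$.
\end{proof}

\begin{remark}\label{sharp}
In ZFC one cannot replace ``analytic'' by ``coanalytic'' in Theorem~\ref{main}. In $L$, carry out the construction of \cite[Section 4]{FS} along the canonical well-order. This gives a Sacks-indestructible maximal a.d.f.s.\ family of the form $\T=\set{T}{\exists u\,\psi(T,u)}$, where $\psi$ is $\Pi^1_1$. Let $x\mathrel{R}y$ hold iff $y$ codes a pair $(T,u)$ with $\psi(T,u)$ and $x\in[T]$. Sacks forcing preserves $R$, whereas $\DD$ does not, by Lemma~\ref{destroy}.
\end{remark}

Theorem~\ref{main} does not iterate automatically, since at a later stage it only provides a real $y$ in the intermediate model. A positive answer to the next question would give a model of $\aT=\aleph_2$ in which $\|R\|\leq\aleph_1$ for all the relations concerned.

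\begin{question}\label{iteration}
Suppose that a Borel relation is preserved by all countable support iterations of Sacks forcing. Is it preserved by all countable support iterations of Miller's partition forcings?
\end{question}

\section{Completing a.d.f.s.\ families and dominating reals}

Throughout this section $\T$ is an a.d.f.s.\ family and $W=\W(\T)^V$. We recall the forcing of Fischer and Schembecker.

\begin{definition}[\cite{FS}]
The conditions of $\TT(\T)$ are the pairs $(p,w)$ such that
\begin{enumerate}
\item $p=\langle T^i_p\mid i\in F_p\rangle$, where $F_p\subseteq\omega$ is finite and the $T^i_p$ are non-empty finite trees on $\omega$, all of whose leaves have the same length $n_p$;
\item $w$ is a finite partial function from $W$ to $\omega$, and $f\restr n_p\in T_p^{w(f)}$ whenever $w(f)\in F_p$.
\end{enumerate}
We have $(q,w')\leq(p,w)$ if $w'\supseteq w$, $F_q\supseteq F_p$, and $T^i_q$ end-extends $T^i_p$ for all $i\in F_p$.
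\end{definition}

The generic trees $S_i$, $i<\omega$, diagonalize $\T$ by \cite[Section 3]{FS}.

Call $(p,w)$ \emph{separated} if $\ran(w)\subseteq F_p$ and no two of the trees $T_p^i$ share a leaf. The separated conditions are dense. To see this, first add trees for the indices in $\ran(w)$, and choose $l>n_p$ such that the elements of $\dom(w)$ have distinct restrictions to $l$. Then extend each tree along the reals assigned to it, and extend each of its remaining leaves to a node of length $l$ whose last entry is used nowhere else.

Let $O^i_p$ be the set of $f\in W$ with $f\restr n_p\in T^i_p$. If $(p,w)$ is separated and $f\in O_p^i\cap\dom(w)$, then $w(f)=i$. Consequently
\begin{equation}\label{add}
\text{if $(p,w)$ is separated and $f\in O_p^i$, then $(p,w\cup\{(f,i)\})$ is separated.}
\end{equation}

\begin{lemma}\label{bound}
Let $k\geq1$ and let $\Phi:W^k\to\Baire$ be a continuous function in $V$. Then $\TT(\T)$ forces that $\Phi[W^k]$ is bounded.
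\end{lemma}

\begin{proof}
In the extension put $W_n=W\cap\bigcup_{i<n}[S_i]$. These sets increase to $W$. So it suffices to show that
\[
g(n)=\sup\set{\Phi(\bar f)(n)}{\bar f\in W_n^k}
\]
is finite for each $n$, as then $g$ bounds $\Phi[W^k]$.

Fix $n$ and a separated condition $(p,w)$ with $n\subseteq F_p$. By \eqref{add} we may assume that every leaf of $p$ which is an initial segment of an element of $W$ is an initial segment of an element of $H=\dom(w)$. Since $H^k$ is finite, there is $l\geq n_p$ such that $\Phi(\bar f)(n)=\Phi(\bar h)(n)$ whenever $\bar f\in W^k$ and $\bar h\in H^k$ agree coordinatewise below $l$.

Extend $p$ to $q$ with $n_q=l$ as follows. Above a leaf which lies on elements of $H$ we add only the initial segments of these elements. Above every other leaf we add a single path. Then $(q,w)\leq(p,w)$, and each $f\in\bigcup_{i<n}O^i_q$ agrees with some element of $H$ below $l$. So $(q,w)$ forces that the supremum defining $g(n)$ is taken over a subset of the finite set $\set{\Phi(\bar h)(n)}{\bar h\in H^k}$.
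\end{proof}

\begin{theorem}\label{menger}
Let $\T$ be an a.d.f.s.\ family.
\begin{enumerate}
\item $\TT(\T)$ adds no dominating real if and only if all finite powers of $\W(\T)$ are Menger.
\item $\TT(\T)$ preserves the unboundedness of every unbounded family in $V$ if and only if all finite powers of $\W(\T)$ are Hurewicz.
\end{enumerate}
\end{theorem}

\begin{proof}
If $W^k$ is not Menger, then it has a dominating continuous image. If it is not Hurewicz, then it has an unbounded one. By Lemma~\ref{bound} this image becomes bounded. This proves both implications from left to right.

For the converse we argue as in \cite{CRZ}. Let $\dot g$ be a name for an element of $\Baire$. A \emph{pattern} is a tuple $\tau=(p,i_0,\dots,i_{k-1})$ such that $(p,\emptyset)$ is separated and $i_0,\dots,i_{k-1}\in F_p$. There are countably many patterns. The set $W_\tau=\prod_{j<k}O_p^{i_j}$ is closed in $W^k$. By \eqref{add} each $\bar f\in W_\tau$ gives a separated condition
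\[
r_\tau(\bar f)=(p,\set{(f_j,i_j)}{j<k}),
\]
and every separated condition has this form. Let $U^\tau_{n,m}$ be the set of $\bar f\in W_\tau$ such that some extension of $r_\tau(\bar f)$ forces $\dot g(n)\leq m$. For fixed $\tau$ and $n$ these sets increase to $W_\tau$.

They are also open. Indeed, let $(q,w)$ be a separated extension of $r_\tau(\bar f)$ forcing $\dot g(n)\leq m$, and let $\bar f'\in W_\tau$ agree with $\bar f$ coordinatewise below $n_q$. By \eqref{add} we may add the pairs $(f'_j,i_j)$ to $w$. The result extends both $(q,w)$ and $r_\tau(\bar f')$, so $\bar f'\in U^\tau_{n,m}$.

Suppose that all finite powers of $W$ are Menger. Apply the Menger property to each $W_\tau$, and let $h$ eventually dominate the countably many resulting functions. Then every condition has, for infinitely many $n$, an extension forcing $\dot g(n)\leq h(n)$. Hence it is forced that $\dot g$ does not dominate $h+1$.

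If all finite powers of $W$ are Hurewicz, then we obtain $h$ such that every condition has such an extension for all but finitely many $n$. Given an unbounded family $B$, choose $b\in B$ with $b(n)>h(n)$ for infinitely many $n$. Then it is forced that $b\not\leq^*\dot g$.
\end{proof}

\begin{remark}
Every $X\subseteq\Baire$ is of the form $\W(\T)$: take the trees with a single branch outside $X$. Fischer and Schembecker observed that $\TT(\T)$ adds a dominating real if $\W(\T)$ is dominating. In general the growth of $\W(\T)$ does not decide the matter. If $\W(\T)$ is a copy of $\Baire$ inside $2^\omega$, then it is bounded, yet a dominating real is added. On the other hand, in ZFC there is an unbounded set all of whose finite powers are Menger \cite{CP}, and for it no dominating real is added. The finite powers cannot be omitted from Theorem~\ref{menger}, since under CH there is a Menger set whose square is not Menger \cite{JMSS}.
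\end{remark}

Finally, we show that below $\aT$ every way of diagonalizing $\T$ by countably many trees adds a dominating real.

\begin{theorem}\label{small}
Let $\T$ be an a.d.f.s.\ family with $|\T|<\aT$. Then $\W(\T)$ is not Menger. Moreover, every outer model in which a countable family diagonalizes $\T$ contains a real dominating $\Baire\cap V$.
\end{theorem}

\begin{proof}
We find nodes $t_s\in\omega^{<\omega}$, $s\in\omega^{<\omega}$, such that the nodes $t_{s\concat n}$, $n<\omega$, are pairwise incomparable proper extensions of $t_s$. Then $e(x)=\bigcup_n t_{x\restr n}$ defines a topological embedding $e:\Baire\to\Baire$. We arrange that
\begin{enumerate}
\item[(a)] $W\cap\ran(e)$ is closed in $W$;
\item[(b)] $e^{-1}[W]$ is dominating;
\item[(c)] if $S$ is a finitely splitting tree in an outer model and $[S]\cap[T]=\emptyset$ for all $T\in\T$, then for each $s$ only finitely many nodes $t_{s\concat n}$ belong to $S$.
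\end{enumerate}
This suffices. By (a) and (b), $W$ is not Menger. For $S$ as in (c) the tree $\set{s}{t_s\in S}$ is finitely branching, so the preimage of $[S]$ under $e$ is bounded. If countably many such trees cover $W$, then $e^{-1}[W]$ is bounded in the outer model, and by (b) any bound dominates $\Baire\cap V$.

If $W$ contains a basic open set $[t]$, then $t_s=t\concat s$ works. So assume that $\Baire\setminus W$ is dense. Let $t_\emptyset=\emptyset$. Given $t_s$, choose $T_s\in\T$ and $d_s\in[t_s]\cap[T_s]$. For each $n$ let $t_{s\concat n}$ be an immediate successor of $d_s\restr(|t_s|+n)$ which is not in $T_s$. Then (c) holds, because otherwise $d_s$ would be a branch of $S$.

For $g\in\Baire$ put
\[
Z_g=\set{e(x)}{x\geq g}\cup\set{d_s}{s\geq g\restr|s|},
\]
where $\geq$ is the pointwise order. This is the set of branches of the tree generated by the nodes $t_s$ with $s\geq g\restr|s|$. Every node of that tree has at most two immediate successors, so $Z_g$ is compact. No $d_s$ lies in $W$, so taking $g=0$ gives (a).

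The points $d_s$ with $s\geq g\restr|s|$ are dense in $Z_g$. Each of them is the limit of the points $d_{s\concat n}$, $n\geq g(|s|)$, which lie in $Z_g\setminus[T_s]$. Hence $Z_g$ is a Cantor set in which every $[T]$, $T\in\T$, is nowhere dense. Suppose that $Z_g\cap W=\emptyset$. Then $\T$ induces a partition of $Z_g$ into closed sets, which is uncountable by the Baire category theorem. This contradicts $|\T|<\aT$. So there is $x\geq g$ with $e(x)\in W$, which proves (b).
\end{proof}

\begin{corollary}\label{char}
For each of the following properties, $\aT$ is the least size of an a.d.f.s.\ family $\T$ which has it.
\begin{enumerate}
\item $\W(\T)$ is Menger.
\item $\TT(\T)$ adds no dominating real.
\item Some forcing which adds no dominating real diagonalizes $\T$ by a countable family.
\end{enumerate}
\end{corollary}

\begin{proof}
A maximal family has $\W(\T)=\emptyset$, so it has all three properties by Theorem~\ref{menger}. By Theorem~\ref{small} a family of size less than $\aT$ has none of them.
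\end{proof}

\end{document}
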